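\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lc}{\lambda_{\mathrm{crit}}}
\newcommand{\Ok}{\Omega_\kappa}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\PP}{\mathbb P_\eta}
\newcommand{\EE}{\mathbb E_\eta}
\newcommand{\JJ}{\mathbb J}
\newcommand{\II}{\mathbb I}
\newcommand{\LL}{\mathbf{\Lambda}}

\title[Large deviations for RWRE on a strip: a short proof]{A short proof of the large deviation principles for random walks in a random environment on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

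\begin{document}

\begin{abstract}
Peterson established four large deviation principles for a random walk in a random environment on a strip: quenched and averaged, for the hitting times and for the position. The averaged rate functions are given by a variational formula. We give a short, self-contained proof of all four theorems under the same or weaker hypotheses. It uses no contraction estimates for random matrix products, no differentiability of the limiting logarithmic moment generating function, no minimax theorem and no law of large numbers for the walk.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns large deviations of a random walk in a random environment (RWRE) on $\Z\times[d]$, where $[d]=\{1,\dots,d\}$. The two coordinates of a site are called its \emph{level} and its \emph{height}. An \emph{environment} is a sequence $\w=(\w_k)_{k\in\Z}$, in which each $\w_k=(q_k,r_k,p_k)$ is a triple of non-negative $d\times d$ matrices whose sum is stochastic. Given $\w$, the walk $\xi_n=(X_n,Y_n)$ jumps from $(k,i)$ to $(k-1,j)$, $(k,j)$ and $(k+1,j)$ with probabilities $q_k(i,j)$, $r_k(i,j)$ and $p_k(i,j)$. It first reaches level $k$ at the possibly infinite time $T_k=\inf\{n\ge0:X_n=k\}$.

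We write $P_\w^z$ for the \emph{quenched} law of the walk started at the site $z$, and $P^\pi_\w=\sum_i\pi(i)P_\w^{(0,i)}$ for a distribution $\pi$ on $[d]$. When $\w$ has law $\eta$, the \emph{averaged} law is $\PP^\pi=E_\eta[P_\w^\pi(\cdot)]$. The corresponding expectations are $E^z_\w$, $E^\pi_\w$ and $\EE^\pi$. Throughout, $\pi$ may depend measurably on $\w$.

Bolthausen and Goldsheid \cite{BG} introduced this model and determined when it is recurrent. Laws of large numbers and central limit theorems are due to Goldsheid \cite{G} and Roitershtein \cite{R}.

The study of large deviations for RWRE began on $\Z$ with Greven and den Hollander \cite{GdH}. Comets, Gantert and Zeitouni \cite{CGZ} approached the problem through hitting times and expressed the averaged rate function in terms of quenched rate functions and entropy. Their work was extended to holding times in \cite{DGZ}, and its quenched part to bounded jumps by Yilmaz \cite{Y}. On lattices of any dimension, subadditivity gives a quenched large deviation principle (LDP) for the position \cite{Ze,V}, and short proofs of this kind are in \cite{CDRRS}. Those arguments do not supply the relation with the averaged rate function.

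For the strip, the whole program of \cite{CGZ} was carried out by Peterson \cite{P}, and we know of no other proof of his results. The obstacle is that the increments $T_k-T_{k-1}$ are dependent under the quenched law, because they are linked through the heights $Y_{T_k}$. In \cite{P} this is handled by a detailed analysis of products of random matrices. We show that the dependence can instead be removed at negligible cost, and we also shorten the other two stages of the proof.

\subsection{Main Results}

For $\kappa>0$, let $\Ok$ be the set of environments in which every triple $(q,r,p)=\w_k$ satisfies, for all $i,j\in[d]$,
\begin{gather}
 \textstyle\sum_{l}q(i,l)\ge\kappa,\qquad \sum_l p(i,l)\ge\kappa,\label{ell1}\\
 ((I-r)^{-1}q)(i,j)\ge\kappa,\qquad ((I-r)^{-1}p)(i,j)\ge\kappa.\label{ell2}
\end{gather}
This set is compact in the product topology. It is invariant under the shift $(\theta\w)_k=\w_{k+1}$.

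\begin{asm}\label{A1}
The law $\eta$ is stationary and ergodic under $\theta$.
\end{asm}

\begin{asm}\label{A2}
For some $\kappa>0$, $\eta(\Ok)=1$.
\end{asm}

As usual, a \emph{weak} LDP consists of the lower bound for open sets and the upper bound for compact sets. The four theorems below are the main results of \cite{P}.

\begin{thm}\label{thm:qT}
Under Assumptions \ref{A1} and \ref{A2} there is a deterministic function $\La_\eta:\R\to(-\infty,\infty]$ such that the following holds for $\eta$-a.e.\ $\w$ and every $\pi$. For all $\la\in\R$,
\begin{equation}\label{qlimit}
 \lim_{n\to\infty}\frac1n\log E_\w^\pi[e^{\la T_n};\,T_n<\infty]=\La_\eta(\la),
\end{equation}
and under $P_\w^\pi$ the sequence $T_n/n$ satisfies a weak LDP with rate function
\[
 J_\eta(t)=\sup_{\la\in\R}\{\la t-\La_\eta(\la)\}.
\]
\end{thm}

The averaged results need two more hypotheses. Let $M_1(\cdot)$, $M_1^s(\cdot)$ and $M_1^e(\cdot)$ denote all, the stationary, and the ergodic probability measures on a set of environments, with the weak topology. Let $H_n(\alpha|\eta)$ be the relative entropy of the law of $(\w_1,\dots,\w_n)$ under $\alpha$ with respect to its law under $\eta$. The specific relative entropy is $h(\alpha|\eta)=\lim_n H_n(\alpha|\eta)/n$ for stationary $\alpha$, and $+\infty$ otherwise.

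\begin{asm}\label{A3}
The specific relative entropy exists, and under $\eta$ the measures $L_n=L_n(\w)=\frac1n\sum_{k=0}^{n-1}\delta_{\theta^k\w}$ satisfy an LDP in $M_1(\Ok)$ with (lower semicontinuous) rate function $h(\cdot|\eta)$.
\end{asm}

\begin{asm}\label{A4}
Every $\alpha\in M_1^s(\Ok)$ is the limit of a sequence $\alpha_n\in M_1^e(\Ok)$ along which $h(\alpha_n|\eta)\to h(\alpha|\eta)$.
\end{asm}

\begin{rem}
In \cite{P}, $\eta$ is also required to be locally equivalent to the product of its marginals. We do not need this. The entropy $h$ is written there as a supremum over $n$, and Remark \ref{rem:h} shows that this convention is covered as well.
\end{rem}

\begin{thm}\label{thm:aT}
Under Assumptions \ref{A1}--\ref{A4}, for every $\pi$, the sequence $T_n/n$ satisfies a weak LDP under $\PP^\pi$. The rate function is convex and lower semicontinuous, and equals
\begin{equation}\label{varform}
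 \JJ_\eta(t)=\inf_{\alpha\in M_1^e(\Ok)}\{J_\alpha(t)+h(\alpha|\eta)\}.
\end{equation}
\end{thm}

To describe motion to the left, define the reflected environment by $\w^{\Inv}_k=(p_{-k},r_{-k},q_{-k})$, and let $\eta^\Inv$ be its law.

\begin{thm}\label{thm:qX}
Under Assumptions \ref{A1} and \ref{A2}, for $\eta$-a.e.\ $\w$ and every $\pi$, the sequence $X_n/n$ satisfies an LDP under $P^\pi_\w$. The rate function is convex and lower semicontinuous, and equals
\[
 I_\eta(x)=\begin{cases}xJ_\eta(1/x),&x>0,\\ \lim_{t\to\infty}J_\eta(t)/t,&x=0,\\ |x|J_{\eta^\Inv}(1/|x|),&x<0.\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:aX}
Under Assumptions \ref{A1}--\ref{A4}, for every $\pi$, the sequence $X_n/n$ satisfies an LDP under $\PP^\pi$. The rate function is lower semicontinuous and equals
\[
 \II_\eta(x)=\begin{cases}x\JJ_\eta(1/x),&x>0,\\ I_\eta(0),&x=0,\\ |x|\JJ_{\eta^\Inv}(1/|x|),&x<0.\end{cases}
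\]
\end{thm}

The proof departs from that of \cite{P} in three places.
\begin{enumerate}
\item We force the walk to enter every $\lceil\sqrt n\,\rceil$-th level at height $1$. This costs a factor $e^{-O(\sqrt n)}$ and makes $T_n$ a sum of independent variables. The exponential tilt is then chosen at finite $n$. As a result we need neither the limiting directions of matrix products nor the derivative of $\La_\eta$.
\item The lower bound so obtained holds in \emph{every} environment and depends on it only through $L_n$ (Lemma \ref{lem:pin}). It therefore serves for both laws, without a change of measure on environments. The variational formula comes from Legendre duality on the real line, in place of two minimax arguments.
\item We define the critical exponent through return probabilities. This gives a direct bound on the law of $X_n$ by moment generating functions of hitting times (Lemma \ref{lem:point}). It replaces the slowdown estimate of \cite[Section 6]{P}, the study of the zero sets of the rate functions, and the law of large numbers.
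\end{enumerate}
The auxiliary results of \cite{P} that are bypassed, such as the differentiability of $\La_\eta$, are not reproved here.

Several ingredients are borrowed. Truncating the crossing times, tilting, and removing the truncation by compactness come from \cite{CGZ,P}. Property (E) below and the use of round trips to bound moment generating functions are from \cite{P}. Comparing rows of a product of positive matrices goes back to Furstenberg and Kesten \cite{FK}. Subadditivity was applied to passage times of RWRE by Zerner \cite{Ze}, and the expression of $I_\eta$ as a supremum over $\la$ has analogues in \cite{Ze,Y}. Our critical exponent is a form of the convergence parameter of Vere-Jones \cite{VJ}. Integrating a locally uniform conditional bound is the usual method for mixtures \cite{DiZa,Bi}.

Sections \ref{sec:mgf} and \ref{sec:lmgf} treat the moment generating functions and prove \eqref{qlimit}. Theorems \ref{thm:qT} and \ref{thm:aT} are proved in Sections \ref{sec:qT} and \ref{sec:aT}. Theorems \ref{thm:qX} and \ref{thm:aX} are proved together in Section \ref{sec:X}.

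\subsection{Notation and standard facts}

Assumptions \ref{A1} and \ref{A2} are in force from now on. The support of $\eta$ is denoted by $S$. It is a compact subset of $\Ok$, and $\theta S=S$. We write $E_\alpha f=\int f\,d\alpha$, also when $\alpha=L_n$, and $f^*(t)=\sup_\la\{\la t-f(\la)\}$. Besides Birkhoff's theorem, Fekete's lemma and the Krein--Milman theorem, we use the following textbook facts.
\begin{enumerate}
\item[(F1)] Let $f:\R\to(-\infty,\infty]$ be convex and not identically infinite. Then $f^{**}\le f$. Equality holds in the interior of $\{f<\infty\}$, and everywhere if $f$ is lower semicontinuous.
\item[(F2)] If lower semicontinuous functions $f_j$ on a compact space increase to $f$, then $\min f_j\uparrow\min f$.
\item[(F3)] To prove the large deviation upper bound on compact sets for real variables $U_n$ with rate $I$, it suffices to show that $\lim_{\delta\downarrow0}\limsup_n\frac1n\log P(|U_n-x|<\delta)\le-I(x)$ for each $x$.
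\item[(F4)] (Varadhan's lemma \cite[Theorem 4.3.1]{DZ}.) Under Assumption \ref{A3}, for continuous $f:\Ok\to\R$,
\[
 \lim_{n\to\infty}\frac1n\log E_\eta\exp(nE_{L_n}f)=\sup_\alpha\{E_\alpha f-h(\alpha|\eta)\}.
\]
\end{enumerate}

\section{Bounds on quenched moment generating functions}\label{sec:mgf}

Fix an integer $N\ge1$ with $(1-2\kappa)^N\le\kappa/2$. By \eqref{ell1}, the walk stays in its level for $N$ steps with probability at most $\kappa/2$. The matrices in \eqref{ell2} give the exit distribution from a level. Hence every $\w\in\Ok$ has the following property.
\begin{enumerate}
\item[(E)] Let $z$ and $z'$ be sites in adjacent levels. With probability at least $\kappa/2$, the walk from $z$ first leaves its level within $N$ steps and does so by jumping to $z'$.
\end{enumerate}

For $M\in\{1,2,\dots,\infty\}$, let $A_{n,M}$ be the event that $T_n<\infty$ and $T_k-T_{k-1}\le M$ for $1\le k\le n$. Define
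\[
 Z^-_{n,M}(\la,\w)=\min_{i\in[d]}E_\w^{(0,i)}[e^{\la T_n};A_{n,M}],\qquad
 Z^+_n(\la,\w)=\max_{i\in[d]}E_\w^{(0,i)}[e^{\la T_n};T_n<\infty],
\]
and $Z_n^-=Z^-_{n,\infty}$. These quantities take values in $(0,\infty]$ and equal $1$ when $n=0$. The expectation in \eqref{qlimit} lies between $Z_n^-$ and $Z_n^+$. Put $c_\la=\frac\kappa2e^{-|\la|N}$.

\begin{lem}\label{lem:mult}
On $\R\times\Ok$, for all $m,n\ge0$ and all $M$,
\begin{gather}
 Z^-_{m+n,M}\ge Z^-_{m,M}\cdot(Z^-_{n,M}\circ\theta^m),\qquad Z^+_{m+n}\le Z^+_m\cdot(Z^+_n\circ\theta^m),\label{mult}\\
 Z^-_{n+1}\ge c_\la\,Z_n^+\circ\theta,\label{compare}\\
 Z^-_{n,M}\ge(\kappa e^\la)^{sn}\quad\text{for every odd integer }s\in[1,M].\label{zigzag}
\end{gather}
\end{lem}

\begin{proof}
The strong Markov property at $T_m$ gives \eqref{mult}. For \eqref{compare}, use (E) to enter level $1$ at the height that attains the maximum in $Z_n^+\circ\theta$. For \eqref{zigzag}, let the walk make $(s-1)/2$ pairs of steps ``left, right'' followed by one step to the right, and repeat this $n$ times. By \eqref{ell1} this has probability at least $\kappa^{sn}$, and it makes every $T_k-T_{k-1}$ equal to $s$.
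\end{proof}

Define the critical exponent $\lc=\lc(\eta)$ by
\begin{equation}\label{lcdef}
 e^{-\lc}=\sup\bigl\{P_\w^z(\xi_m=z)^{1/m}:\ \w\in S,\ z\in\Z\times[d],\ m\ge1\bigr\}.
\end{equation}
The supremum is positive by (E), so $0\le\lc<\infty$. Reflection does not change it, so $\lc(\eta^\Inv)=\lc(\eta)$.

\begin{lem}\label{lem:crit}
\textup{(a)} For $\la\le\lc$, $\w\in S$ and $n\ge1$,
\begin{equation}\label{trip}
 Z_n^-(\la,\w)\,Z^-_{n-1}\bigl(\la,(\theta^n\w)^\Inv\bigr)\le c_\la^{-1}
 \qquad\text{and}\qquad Z_n^+(\la,\w)\le c_\la^{-3n}.
\end{equation}

\textup{(b)} For $\la<\lc$, the function $\log Z_n^+(\la,\cdot)$ is continuous on $S$.

\textup{(c)} For $\la>\lc$, we have $Z_1^-(\la,\w)=\infty$ for $\eta$-a.e.\ $\w$.
\end{lem}

\begin{proof}
(a) By monotone convergence we may assume that $\la<\lc$. Let $z=(0,1)$, let $\sigma$ be the time of the first visit to level $0$ after $T_n$, and set $u=E_\w^z[e^{\la\sigma};\sigma<\infty,\ \xi_\sigma=z]$. Successive round trips of this kind end at distinct times. So the strong Markov property and \eqref{lcdef} give
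\[
 \sum_{j\ge0}u^j\le\sum_{m\ge0}e^{\la m}P_\w^z(\xi_m=z)\le\sum_{m\ge0}e^{(\la-\lc)m}<\infty,
\]
and hence $u<1$. Split a round trip into the passages from level $0$ to level $n$, from level $n$ to level $1$, and from level $1$ to $z$. Using (E) for the last passage, we get $u\ge Z_n^-(\la,\w)Z^-_{n-1}(\la,(\theta^n\w)^\Inv)\,c_\la$. This proves the first inequality.

By \eqref{compare}, $Z_1^-\ge c_\la$ on $\Ok$. The case $n=2$ therefore gives $Z_2^-\le c_\la^{-2}$ on $S$. Then $Z_1^+\le c_\la^{-3}$ on $S$ by \eqref{compare}, and the second inequality follows from \eqref{mult}.

(b) The expectation $E_\w^{(0,i)}[e^{\la T_n};T_n\le m]$ is a finite sum over paths, so it is continuous in $\w$. On $S$, the contribution of $m<T_n<\infty$ is at most $e^{(\la-\lc)m}c_{\lc}^{-3n}$, which tends to $0$ uniformly as $m\to\infty$. Thus $Z_n^+(\la,\cdot)$ is continuous and positive on $S$.

(c) By \eqref{lcdef} and the shift invariance of $S$, there are $i$ and $m$ such that the open set $\{\w:e^{\la m}P_\w^{(0,i)}(\xi_m=(0,i))>1\}$ meets $S$. This set has positive measure. By ergodicity, for a.e.\ $\w$ there is a site $z=(k,i)$ with $k<-m$ and $v:=e^{\la m}P_\w^z(\xi_m=z)>1$. By (E), the walk can go from any site of level $0$ to $z$ without visiting level $1$, and then from $z$ to level $1$. Between these two paths insert $j$ loops of length $m$ at $z$. No such loop can reach level $1$. Hence $Z_1^-(\la,\w)\ge cv^j$ for all $j$, with $c>0$ independent of $j$.
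\end{proof}

\section{The limiting logarithmic moment generating function}\label{sec:lmgf}

We define $\La_\alpha$ for every stationary $\alpha$, ergodic or not, and approximate it from both sides by integrals of continuous functions. For finite $M$ and any $\alpha\in M_1(\Ok)$, put
\[
 \La_{\alpha,M}(\la)=\frac1M E_\alpha\log Z^-_{M,M}(\la).
\]
Only finitely many paths contribute to $Z^-_{M,M}$, so $\La_{\alpha,M}(\la)$ is jointly continuous in $(\alpha,\la)$. From now on, limits $M\to\infty$ are taken along powers of $2$.

\begin{lem}\label{lem:La}
For $\alpha\in M_1^s(\Ok)$ and $\la\in\R$, the two limits
\[
 \La_\alpha(\la):=\lim_{n\to\infty}\frac1nE_\alpha\log Z_n^\pm(\la)
\]
exist in $(-\infty,\infty]$ and coincide. They have the following properties.
\begin{enumerate}
\item[(a)] $\La_{\alpha,M}(\la)\uparrow\La_\alpha(\la)$ as $M\to\infty$.
\item[(b)] $\La_\alpha(\la)$ is affine in $\alpha$, and convex and lower semicontinuous in $\la$. The function $\La_\alpha(\la)-\la$ is non-decreasing and at least $\log\kappa$, and $\La_\alpha(0)\le0$.
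\item[(c)] If $\alpha\in M_1^s(S)$ and $\la\le\lc$, then $\La_\alpha(\la)\le3\log(1/c_\la)$, and for all $\ell\ge1$,
\begin{equation}\label{above}
 0\le\frac1\ell E_\alpha\log Z_\ell^+(\la)-\La_\alpha(\la)\le\frac4\ell\log(1/c_\la).
\end{equation}
\item[(d)] $\La_\eta(\la)=\infty$ for $\la>\lc$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_n^\pm=E_\alpha\log Z_n^\pm(\la)$. By Lemma \ref{lem:mult}, $a_n^-$ is superadditive, $a_n^+$ is subadditive, and
\begin{equation}\label{sandwich}
 n(\la+\log\kappa)\le a_n^-\le a_n^+\le a_{n+1}^-+\log(1/c_\la).
\end{equation}
By Fekete's lemma, both $a_n^-/n$ and $a_n^+/n$ converge to $\sup_na_n^-/n$. Together with Lemma \ref{lem:crit}(c), this also proves (d).

(a) By \eqref{mult}, $\La_{\alpha,M}\le\La_{\alpha,2M}\le\La_\alpha$. For a fixed power $\ell$ of $2$ and $M\ge\ell$, \eqref{mult} also gives $\La_{\alpha,M}\ge\ell^{-1}E_\alpha\log Z^-_{\ell,M}$. The right side tends to $a_\ell^-/\ell$ as $M\to\infty$, by monotone convergence. Now let $\ell\to\infty$.

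(b) Lower semicontinuity follows from (a). Each of the other properties holds for $a_n^+/n$ and passes to the limit. Here convexity comes from H\"older's inequality, and monotonicity from $T_n\ge n$.

(c) The first bound follows from \eqref{trip}, and the left inequality in \eqref{above} from subadditivity. Finally, \eqref{sandwich} gives $a_\ell^+\le(\ell+1)\La_\alpha(\la)+\log(1/c_\la)\le\ell\La_\alpha(\la)+4\log(1/c_\la)$.
\end{proof}

To pass from expectations to individual environments, we use a familiar averaging device from subadditive ergodic theory.

\begin{lem}\label{lem:block}
Let $f_0=0,f_1,f_2,\dots$ be functions on a shift invariant set with $f_{m+n}\le f_m+f_n\circ\theta^m$. If $|f_m|\le R$ for all $m\le\ell$, then $f_n(\w)\le\frac n\ell E_{L_n(\w)}f_\ell+3R$ for all $n\ge\ell$.
\end{lem}

\begin{proof}
Cut $[0,n]$ at the points of one residue class modulo $\ell$. The two incomplete pieces contribute at most $2R$. Averaging over the $\ell$ classes gives $f_n\le2R+\ell^{-1}\sum_{k=0}^{n-\ell}f_\ell\circ\theta^k$. Extending the sum up to $k=n-1$ changes the right side by at most $R$.
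\end{proof}

Apply this to $-\log Z^-_{n,M}$ with $\ell=M<\infty$, and to $\log Z_n^+$. For $n\ge M$ and $n\ge\ell$ respectively, we obtain
\begin{align}
 \log Z^-_{n,M}(\la,\w)&\ge n\La_{L_n(\w),M}(\la)-C, &&\w\in\Ok,\ \la\in\R,\label{blockl}\\
 \log Z_n^+(\la,\w)&\le\frac n\ell E_{L_n(\w)}\log Z_\ell^+(\la)+C, &&\w\in S,\ \la\le\lc.\label{blocku}
\end{align}
The constants do not depend on $n$ or $\w$, and they are locally bounded in $\la$.

\begin{proof}[Proof of \eqref{qlimit}]
Call $\w\in S$ \emph{typical} if $L_n(\w)\to\eta$ and $E_{L_n(\w)}\log Z_\ell^+(\lc)\to E_\eta\log Z_\ell^+(\lc)$ for every $\ell$. By Birkhoff's theorem, $\eta$-a.e.\ $\w$ is typical. Fix such an $\w$.

For every $\la$, \eqref{blockl} gives $\liminf_n\frac1n\log Z_n^-\ge\La_{\eta,M}(\la)$, which tends to $\La_\eta(\la)$ as $M\to\infty$. For the reverse bound we may assume that $\la\le\lc$, by Lemma \ref{lem:La}(d). Then \eqref{blocku} gives $\limsup_n\frac1n\log Z_n^+\le\ell^{-1}E_\eta\log Z^+_\ell(\la)$, where we use Lemma \ref{lem:crit}(b) if $\la<\lc$. Let $\ell\to\infty$.
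\end{proof}

\section{The quenched LDP for hitting times}\label{sec:qT}

Some steps of this section will be used again for the averaged law. In those steps $P$ denotes either $P_\w^\pi$ or $\PP^\pi$, and $E$ denotes its expectation.

Call $\Gamma:\R\to(-\infty,\infty]$ \emph{admissible} if $\Gamma(\la)-\la$ is non-decreasing and at least $\log\kappa$, $\Gamma(0)\le0$, and $\Gamma$ is finite exactly on $(-\infty,\lc]$. By Lemma \ref{lem:La}, $\La_\eta$ is admissible.

\begin{lem}\label{lem:adm}
If $\Gamma$ is admissible, then $\Gamma^*$ is non-negative and is finite exactly on $[1,\infty)$. Moreover,
\[
 \Gamma^*(t)=\sup_{\la<\lc}\{\la t-\Gamma(\la)\}\qquad\text{and}\qquad\lim_{t\to\infty}\Gamma^*(t)/t=\lc.
\]
\end{lem}

\begin{proof}
We have $\Gamma^*\ge-\Gamma(0)\ge0$. The point $\lc$ may be left out of the supremum because $\Gamma$ is non-decreasing. Since $\Gamma(\la)\le\la$ for $\la\le0$, we get $\Gamma^*(t)=\infty$ for $t<1$. For $t\ge1$, the bound $\Gamma(\la)\ge\la+\log\kappa$ gives
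\[
 \lc t-\Gamma(\lc)\le\Gamma^*(t)\le\lc(t-1)-\log\kappa.\qedhere
\]
\end{proof}

\subsection{Upper bound}

Suppose that $\Gamma$ is admissible and that
\begin{equation}\label{U}
 \limsup_{n\to\infty}\frac1n\log E[e^{\la T_n};T_n<\infty]\le\Gamma(\la)\qquad\text{for all }\la<\lc.\tag{U}
\end{equation}
Chebyshev's inequality gives $P(|T_n-nt|<\delta n)\le e^{-\la nt+|\la|\delta n}E[e^{\la T_n};T_n<\infty]$. By Lemma \ref{lem:adm} and (F3), $T_n/n$ then satisfies the upper bound on compact sets with rate $\Gamma^*$. For typical $\w$, \eqref{qlimit} shows that \eqref{U} holds with $P=P_\w^\pi$ and $\Gamma=\La_\eta$.

\subsection{Lower bound}

For admissible $\Gamma$, the lower bound on open sets with rate $\Gamma^*$ follows from
\begin{equation}\label{L}
 \liminf_{n\to\infty}\frac1n\log P(|T_n-nt|<\delta n)\ge-\Gamma^*(t)\qquad\text{for all }t>1,\ \delta>0.\tag{L}
\end{equation}
Indeed, $\Gamma^*(t)=\infty$ for $t<1$, and $\limsup_{t\downarrow1}\Gamma^*(t)\le\Gamma^*(1)$ by convexity.

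Fix $t>1$ and an odd integer $s>t$. Choose $K$ so that $\kappa e^{K(t-1)}\ge2$ and $\kappa^se^{K(s-t)}\ge2$. Applying \eqref{zigzag} with the odd integers $1$ and $s$, we find that on $\Ok$
\begin{equation}\label{coercive}
 e^{-\la nt}Z^-_{n,M}(\la)\ge2^n\qquad\text{whenever }|\la|\ge K\text{ and }s\le M\le\infty.
\end{equation}
For stationary $\alpha$ put $J_\alpha=\La_\alpha^*\ge0$. By \eqref{coercive}, $\la t-\La_\alpha(\la)<0$ when $|\la|\ge K$. So the supremum defining $J_\alpha(t)$ may be restricted to $[-K,K]$. For finite $M$, define
\[
 J_{\alpha,M}(t)=\max_{|\la|\le K}\{\la t-\La_{\alpha,M}(\la)\}.
\]
This is a continuous function of $\alpha\in M_1(\Ok)$. By Lemma \ref{lem:La}(a) and (F2),
\begin{equation}\label{JM}
 J_{\alpha,M}(t)\downarrow J_\alpha(t)\quad\text{as }M\to\infty,\qquad\text{for every }\alpha\in M_1^s(\Ok).
\end{equation}

The next lemma is the main step of the proof.

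\begin{lem}\label{lem:pin}
Let $t,s,K$ be as above, and let $\max\{N,s\}\le M<\infty$. There is a constant $C$ such that for all $n\ge C$, all $\w\in\Ok$ and all $\pi$,
\[
 P_\w^\pi\bigl(|T_n-nt|\le Cn^{3/4}\bigr)\ge\exp\bigl(-nJ_{L_n(\w),M}(t)-Cn^{3/4}\bigr).
\]
\end{lem}

\begin{proof}
It suffices to treat a walk started at a single site $z=(0,i_0)$. Let $\ell=\lceil\sqrt n\,\rceil$, and set
\[
 B=A_{n,M}\cap\{Y_{T_k}=1\text{ for every multiple $k$ of $\ell$ in }[1,n]\},\qquad W(\la)=E_\w^z[e^{\la(T_n-nt)};B].
\]

\emph{Step 1: the cost of prescribing heights.} Let $|\la|\le K$. By the strong Markov property,
\[
 E_\w^z[e^{\la T_n};A_{n,M}]=\sum_{i_1,\dots,i_n\in[d]}\ \prod_{k=0}^{n-1}E_\w^{(k,i_k)}\bigl[e^{\la T_{k+1}};\,T_{k+1}\le M,\ Y_{T_{k+1}}=i_{k+1}\bigr].
\]
By (E), every factor lies in $[b,1/b]$, where $b=\frac\kappa2e^{-KM}$. Replacing one index $i_k$ by $1$ affects at most two factors, so it multiplies the product by at least $b^4$. The event $B$ prescribes at most $\sqrt n$ indices, each of which had $d$ possible values. Therefore
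\begin{equation}\label{cost}
 W(\la)\ge(b^4/d)^{\sqrt n}\,e^{-\la nt}Z^-_{n,M}(\la,\w),\qquad|\la|\le K.
\end{equation}

\emph{Step 2: the choice of tilt.} By \eqref{coercive} and \eqref{cost}, $W(\pm K)>1\ge W(0)$ for all large $n$, uniformly in $\w$. So the smooth function $W$ attains its minimum over $[-K,K]$ at an interior point $\la$. Let $Q$ be the probability measure with density $e^{\la(T_n-nt)}\mathbf 1_B/W(\la)$ with respect to $P_\w^z$. The equation $W'(\la)=0$ says that $T_n$ has mean $nt$ under $Q$.

\emph{Step 3: concentration.} Cut the time interval $[0,T_n]$ at $T_\ell,T_{2\ell},\dots$. This gives $\lceil n/\ell\rceil\le\ell$ pieces, with durations $D_1,D_2,\dots$. On $B$ each piece starts at a prescribed site. By the strong Markov property, $P_\w^z(B,\ D_j=m_j\text{ for all }j)$ is therefore of the form $\prod_j\varphi_j(m_j)$. Multiplication by $e^{\la\sum_jm_j}$ preserves this form, so the $D_j$ are independent under $Q$. They lie in $[0,M\ell]$, so $\operatorname{Var}_Q(T_n)\le M^2\ell^3/4$. By Chebyshev's inequality, $Q(|T_n-nt|\le M\ell^{3/2})\ge3/4$. Consequently
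\[
 P_\w^z\bigl(|T_n-nt|\le M\ell^{3/2}\bigr)\ge\tfrac34\,e^{-KM\ell^{3/2}}\,W(\la).
\]
Finally, \eqref{cost} and \eqref{blockl} give $\log W(\la)\ge-nJ_{L_n(\w),M}(t)-O(\sqrt n)$, uniformly in $\w$.
\end{proof}

If $\w$ is typical, then $J_{L_n(\w),M}(t)\to J_{\eta,M}(t)$ for every $t>1$ and every $M$. Lemma \ref{lem:pin} and \eqref{JM} now give \eqref{L} with $P=P^\pi_\w$ and $\Gamma=\La_\eta$. This proves Theorem \ref{thm:qT}.\qed

\section{The averaged LDP for hitting times}\label{sec:aT}

In this section Assumptions \ref{A3} and \ref{A4} also hold, and we abbreviate $h(\alpha|\eta)$ to $h(\alpha)$. Clearly $h\ge0$ and $h(\eta)=0$. Since $L_n$ lies almost surely in the closed set $M_1(S)$, the lower bound in Assumption \ref{A3} shows that $h$ is infinite outside $M_1^s(S)$. Also, $h$ is affine on $M_1^s(\Ok)$. This follows from the elementary bound
\[
 0\le aH_n(\alpha|\eta)+(1-a)H_n(\beta|\eta)-H_n(a\alpha+(1-a)\beta\,|\,\eta)\le\log2,\qquad 0<a<1,
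\]
in which the last entropy is infinite exactly when one of the first two is.

\begin{rem}\label{rem:h}
Suppose that $h$ is defined with $\sup_n$ or $\limsup_n$ in place of $\lim_n$, and is the rate function of $L_n$. Then the limit exists and equals $h$. To see this, let $\alpha$ be stationary and let $f$ be a continuous function of $\w_{-m},\dots,\w_m$. The entropy inequality gives $H_{n+2m}(\alpha|\eta)\ge nE_\alpha f-\log E_\eta\exp(nE_{L_n}f)$. By Varadhan's lemma,
\[
 \liminf_{n\to\infty}H_n(\alpha|\eta)/n\ge E_\alpha f-\sup_\beta\{E_\beta f-h(\beta)\}.
\]
Such $f$ are dense in $C(\Ok)$, and $h$ is convex and lower semicontinuous. So the supremum of the right side over $f$ is $h(\alpha)$, by convex duality \cite[Lemma 4.5.8]{DZ}.
\end{rem}

\subsection{The averaged rate function as a Legendre transform}

Define
\[
 \LL_\eta(\la)=\sup\{\La_\alpha(\la)-h(\alpha):\ h(\alpha)<\infty\}.
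\]
Since $\LL_\eta\ge\La_\eta$, Lemma \ref{lem:La}(b)--(d) shows that $\LL_\eta$ is admissible.

\begin{lem}\label{lem:dual}
We have $\JJ_\eta=\LL_\eta^*$. In particular, $\JJ_\eta$ is convex and lower semicontinuous.
\end{lem}

\begin{proof}
Let $\JJ^s(t)$ be the infimum of $J_\alpha(t)+h(\alpha)$ over all stationary $\alpha$. As a supremum of affine functions, $J_\alpha(t)$ is jointly convex in $(t,\alpha)$. Hence $\JJ^s$ is convex. It is finite on $[1,\infty)$, because $0\le\JJ^s\le J_\eta$. By (F1) we have $J_\alpha^*=\La_\alpha$, so exchanging two suprema gives $(\JJ^s)^*=\LL_\eta$. By (F1) again,
\[
 \LL_\eta^*\le\JJ^s\le\JJ_\eta\ \text{ on }\R,\qquad\LL^*_\eta=\JJ^s\ \text{ on }(1,\infty).
\]
It remains to prove that $\JJ_\eta(t)\le\LL_\eta^*(t)$. For $t<1$ the right side is infinite.

Let $t>1$. By \eqref{JM}, the function $\alpha\mapsto J_\alpha(t)$ is upper semicontinuous on $M_1^s(\Ok)$. Given a stationary $\alpha$, the ergodic measures $\alpha_n$ of Assumption \ref{A4} therefore satisfy
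\[
 \limsup_{n\to\infty}\{J_{\alpha_n}(t)+h(\alpha_n)\}\le J_\alpha(t)+h(\alpha).
\]
Thus $\JJ_\eta(t)\le\JJ^s(t)=\LL_\eta^*(t)$.

Let $t=1$. For $\la<0$, consider $f_\la(\alpha)=\la-\La_\alpha(\la)+h(\alpha)$ on the compact convex set $M_1^s(S)$. This function is affine. It is lower semicontinuous, since $\La_\alpha(\la)$ is continuous in $\alpha$ by \eqref{above} and Lemma \ref{lem:crit}(b). By Lemma \ref{lem:La}(b), as $\la\downarrow-\infty$ it increases to $f(\alpha)=J_\alpha(1)+h(\alpha)$. So $f$ is also affine and lower semicontinuous, and (F2) gives
\[
 \min f=\lim_{\la\to-\infty}\{\la-\LL_\eta(\la)\}\le\LL_\eta^*(1)<\infty.
\]
The minimizers of $f$ form a non-empty compact face of $M_1^s(S)$. By the Krein--Milman theorem this face contains an extreme point of $M_1^s(S)$, that is, an ergodic measure. Hence $\JJ_\eta(1)\le\min f\le\LL_\eta^*(1)$.
\end{proof}

By Section \ref{sec:qT}, it now suffices to check \eqref{U} and \eqref{L} with $P=\PP^\pi$ and $\Gamma=\LL_\eta$.

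\subsection{Upper bound}

Let $\la<\lc$. By Lemma \ref{lem:crit}(b), the restriction of $\ell^{-1}\log Z_\ell^+(\la)$ to $S$ extends to a continuous function on $\Ok$. Using \eqref{blocku}, (F4) and then \eqref{above}, we obtain
\begin{align*}
 \limsup_{n\to\infty}\frac1n\log\EE^\pi[e^{\la T_n};T_n<\infty]
 &\le\sup_{\alpha\in M_1^s(S)}\Bigl\{\frac1\ell E_\alpha\log Z^+_\ell(\la)-h(\alpha)\Bigr\}\\
 &\le\LL_\eta(\la)+\frac4\ell\log(1/c_\la).
\end{align*}
Letting $\ell\to\infty$ gives \eqref{U}.

\subsection{Lower bound}

Fix $t>1$, $\delta,\e>0$, an ergodic $\alpha$, and $M$ as in Lemma \ref{lem:pin}. The set $G=\{\beta\in M_1(\Ok):J_{\beta,M}(t)<J_{\alpha,M}(t)+\e\}$ is an open neighborhood of $\alpha$. Integrate the bound of Lemma \ref{lem:pin} over $\{\w:L_n(\w)\in G\}$ and apply Assumption \ref{A3}. This gives
\[
 \liminf_{n\to\infty}\frac1n\log\PP^\pi(|T_n-nt|<\delta n)\ge-J_{\alpha,M}(t)-\e-h(\alpha).
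\]
Let $\e\to0$ and $M\to\infty$, using \eqref{JM}, and then optimize over $\alpha$. By Lemma \ref{lem:dual} the result is \eqref{L}. This proves Theorem \ref{thm:aT}.\qed

\section{From hitting times to the position}\label{sec:X}

The upper bounds for $X_n/n$ rest on one inequality.

\begin{lem}\label{lem:point}
Let $P$ be $\PP^\pi$, or $P_\w^\pi$ with $\w\in S$. For all $\la\le\lc$, $k\in\Z$ and $n\ge0$,
\[
 P(X_n=k)\le\frac{8N}{\kappa^2}\,e^{-\la n}\,E[e^{\la T_k};T_k<\infty].
\]
\end{lem}

\begin{proof}
Let $\w\in S$, and let $z$ be a site of level $k$. By two applications of (E), the walk from any site of level $k$ visits $z$ at one of the times $1,\dots,2N$ with probability at least $\kappa^2/4$. So for every $m\ge0$, by \eqref{lcdef},
\[
 \frac{\kappa^2}4P_\w^z(X_m=k)\le\sum_{j=1}^{2N}P_\w^z(\xi_{m+j}=z)\le2Ne^{-\lc m}\le2Ne^{-\la m}.
\]
The quenched bound follows from the strong Markov property at $T_k$, with $m=n-T_k$. Integrating it over $\w$ gives the averaged bound.
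\end{proof}

\subsection{Proof of Theorems \ref{thm:qX} and \ref{thm:aX}}

Our assumptions are preserved by reflection. For Assumptions \ref{A3} and \ref{A4}, this is because $L_n(\w^\Inv)$ is the reflection of $L_n(\theta^{1-n}\w)$ and $h(\alpha^\Inv|\eta^\Inv)=h(\alpha|\eta)$. We treat both theorems at once by setting
\[
 (P,\Gamma_+,\Gamma_-)=(P_\w^\pi,\La_\eta,\La_{\eta^\Inv})\qquad\text{or}\qquad(P,\Gamma_+,\Gamma_-)=(\PP^\pi,\LL_\eta,\LL_{\eta^\Inv}).
\]
In the first case we assume that $\w$ is typical for $\eta$ and $\w^\Inv$ is typical for $\eta^\Inv$, which holds almost surely. In both cases $\Gamma_+$ and $\Gamma_-$ are admissible with the same $\lc$, and \eqref{U} and \eqref{L} hold for $T_{\pm n}$ with $\Gamma_\pm$.

\emph{The rate function.} For $\la<\lc$, define a continuous function $g_\la$ by
\[
 g_\la(x)=\la-|x|\,\Gamma_\pm(\la)\quad\text{for }\pm x\ge0,\qquad\text{and put}\quad I=\sup_{\la<\lc}g_\la.
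\]
Then $I$ is lower semicontinuous. By Lemma \ref{lem:adm},
\[
 I(x)=|x|\,\Gamma_\pm^*(1/|x|)\quad\text{for }\pm x>0,\qquad I(0)=\lc=\lim_{x\to0}I(x).
\]
Thus $I=I_\eta$ in the first case and $I=\II_\eta$ in the second.

\emph{Upper bound.} Fix $\la<\lc$ and $\e>0$. Each expectation in Lemma \ref{lem:point} is finite, by \eqref{trip} for $\eta$ and $\eta^\Inv$. That lemma and \eqref{U} therefore give a constant $C$ such that
\[
 P(X_n=k)\le C\exp\bigl(-ng_\la(k/n)+\e n\bigr)\qquad\text{for all }n\ge1,\ |k|\le n.
\]
Sum over the at most $2n+1$ values of $k$ with $|k/n-x|<\delta$. Since $\e$ is arbitrary and $g_\la$ is continuous,
\[
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log P(|X_n/n-x|<\delta)\le-g_\la(x).
\]
Optimize over $\la$ and apply (F3). As $|X_n/n|\le1$, the upper bound holds for all closed sets.

\emph{Lower bound.} Let $x>0$ and $k=\lfloor xn\rfloor$. The level changes by at most one at each step, so $|X_n-k|\le|n-T_k|$. For large $n$, the event $\{|T_k/k-1/x|<\delta/(2x)\}$ is therefore contained in $\{|X_n/n-x|<\delta\}$. The lower bound for hitting times gives
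\[
 \liminf_{n\to\infty}\frac1n\log P(|X_n/n-x|<\delta)\ge-x\,\Gamma_+^*(1/x)=-I(x).
\]
The case $x<0$ is symmetric. The case $x=0$ follows from the continuity of $I$ at $0$.

\emph{Convexity of $I_\eta$.} Take logarithms in the first inequality of \eqref{trip}, integrate with respect to $\eta$, divide by $n$ and let $n\to\infty$. This gives $\La_\eta(\la)+\La_{\eta^\Inv}(\la)\le0$ for $\la\le\lc$. In the quenched case, $g_\la$ has slope $\La_{\eta^\Inv}(\la)$ to the left of $0$ and slope $-\La_\eta(\la)$ to the right. So each $g_\la$ is convex, and hence so is $I_\eta$. This proves both theorems.\qed

\begin{rem}
The variational formula for the position also follows:
\[
 \II_\eta(x)=\inf\bigl\{I_\alpha(x)+|x|\,h(\alpha|\eta):\ \alpha\in M_1^e(\Ok),\ h(\alpha|\eta)<\infty\bigr\}.
\]
For $x\ne0$ this is \eqref{varform}, applied to $\eta$ or $\eta^\Inv$. For $x=0$, note that each such $\alpha$ is supported in $S$. Hence $I_\alpha(0)=\lc(\alpha)\ge\lc(\eta)$ by \eqref{lcdef}, with equality for $\alpha=\eta$.
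\end{rem}

\end{document}
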